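\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\ConvO}{\mathrm{Conv}_{(0)}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title[Minkowski Endomorphisms]{Minkowski Endomorphisms Admit No Finite-Dimensional Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
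It is shown that, for every $n\ge3$, Schneider's problem of classifying the Minkowski endomorphisms of $\RR^n$ has no finite-dimensional solution: their cone is not generated by any finite-dimensional family, and membership in it cannot be tested on any finite-dimensional compact family of bodies. In fact, every endomorphism generated by a non-negative measure on an explicit spherical cap is a limit of indecomposable ones. The statement on generators extends to rotation equivariant Minkowski valuations of all degrees $1\le i\le n-2$. In contrast, the continuous, additive endomorphisms of convex functions that commute with rotations and dilations are completely classified, without assuming monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K^n$ be the set of non-empty compact convex subsets of $\RR^n$ with the Hausdorff metric. A \emph{Minkowski endomorphism} is a continuous, translation-invariant and $\SO(n)$-equivariant map $\Phi:\K^n\to\K^n$ with
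\[
\Phi(K+L)=\Phi K+\Phi L,\qquad K,L\in\K^n.
\]
Schneider began the study of these maps in 1974 \cite{S1} and found all of them in the plane, where they are mixtures of rotations \cite{S2}. Their classification in higher dimensions has been the central open question on the subject since then; see \cite{Do,HK} and \cite[Sec.~3.3]{S3}. We assume $n\ge3$ throughout.

To describe what is known, fix a pole $e\in\Sph^{n-1}$ and rotations $\vartheta_x$ with $|x|\vartheta_xe=x$. A measure is \emph{zonal} if it is invariant under the stabilizer of $e$. For a zonal signed measure $\mu$ on $\Sph^{n-1}$, put
\[
(h*\mu)(x)=|x|\int_{\Sph^{n-1}}h(\vartheta_xu)\,d\mu(u),\qquad x\in\RR^n .
\]
Write $h_K=h(K,\cdot)$ for the support function and $\st(K)$ for the Steiner point of $K$. If $h_K*\mu$ is convex for every $K$, then $\mu$ \emph{generates} a Minkowski endomorphism $\Phi_\mu$ by $h(\Phi_\mu K,\cdot)=h_{K-\st(K)}*\mu$.

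\begin{theorem}[Kiderlen \cite{Ki}, Dorrek \cite{Do}]\label{thm:KD}
Every Minkowski endomorphism is generated by a zonal signed measure, which is unique up to adding a multiple of $\langle u,e\rangle\,du$. The centered representative $\mu$ has total variation at most $C_n\mu(\Sph^{n-1})$. Every non-negative zonal measure generates a Minkowski endomorphism, and the centered non-negative ones generate exactly the endomorphisms that are monotone under inclusion.
\end{theorem}

The endomorphisms generated by non-negative measures are called \emph{weakly monotone}. They are the mixtures of a one-parameter family of prototypes, given by the uniform measures on the parallels of $\Sph^{n-1}$. Dorrek \cite{Do} proved that there are further endomorphisms. To complete the classification, one would like either to enlarge the list of prototypes, or to find a list of bodies on which the convexity of $h_K*\mu$ has to be checked. We show that neither list can be finite-dimensional.

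\medskip

Maps on $\K^n$ carry the topology of pointwise convergence. We call $\Phi$ \emph{normalized} if it fixes the unit ball $B^n$. A \emph{generating set} of a cone of such maps is a set of normalized elements whose finite non-negative combinations are dense in the cone. A non-zero Minkowski endomorphism is \emph{indecomposable} if its only summands are its multiples. Define $\theta_n\in(0,\pi/2)$ by
\[
\sin\theta_n\,(1+\sin\theta_n)=2-\frac4n .
\]

\begin{MainTheorem}\label{A}
Let $\mu$ be a zonal probability measure on the spherical cap of radius $\theta_n$ about $e$. Then $\Phi_\mu$ lies in the closure of every generating set of the cone of Minkowski endomorphisms. In particular, $\Phi_\mu$ is a limit of indecomposable Minkowski endomorphisms.
\end{MainTheorem}

The cap tends to a hemisphere as $n\to\infty$. Thus any closed list of prototypes must already contain \emph{all mixtures} of Kiderlen's prototypes over this cap. The situation resembles that of convex bodies themselves: planar bodies are generated by triangles and segments, while indecomposable bodies are dense in $\K^n$ for $n\ge3$ \cite[Sec.~3.2]{S3}.

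\medskip

Schneider's problem is the first case of a more general one. Let $\MVal_i$ be the cone of continuous, translation-invariant, $\SO(n)$-equivariant and $i$-homogeneous \emph{Minkowski valuations}, that is, maps $\Phi:\K^n\to\K^n$ with $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever $K\cup L$ is convex. Then $\MVal_1$ is the cone of Minkowski endomorphisms. Schuster \cite{Sch} classified the even members of $\MVal_{n-1}$. For the other degrees there are integral representations and regularity results \cite{SW,Do,BO,Kn2}, but no classification; see \cite{BHO} for the known examples.

We call a set $\mathcal G\subset\MVal_i$ \emph{finite-dimensional} if there is an $N$ such that, for any finitely many bodies $K_1,\dots,K_r$ and vectors $u_1,\dots,u_r$, the closure of
\begin{equation}\label{eq:eval}
\bigl\{\bigl(h(\Phi K_1,u_1),\dots,h(\Phi K_r,u_r)\bigr):\Phi\in\mathcal G\bigr\}\subset\RR^r
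\end{equation}
has Hausdorff dimension at most $N$. This covers every family with a bounded parameter set in $\RR^N$ for which each body $\Phi K$ is a Lipschitz function of the parameter, such as the families of Schneider and Kiderlen.

\begin{MainTheorem}\label{B}
For $1\le i\le n-2$, the cone $\MVal_i$ has no finite-dimensional generating set.
\end{MainTheorem}

We turn to the second kind of list. Call $\mathcal T\subset\K^n$ a \emph{test class} if a zonal signed measure $\mu$ generates a Minkowski endomorphism as soon as $h_K*\mu$ is convex for all $K\in\mathcal T$.

\begin{MainTheorem}\label{C}
Every compact test class that contains no singleton has infinite Hausdorff dimension. In particular, for every $N$, the bodies of revolution, the zonoids, the two-dimensional bodies and the polytopes with at most $N$ vertices together do not form a test class.
\end{MainTheorem}

These results do not rule out descriptions that involve arbitrary functions as parameters. We also do not know whether the indecomposable endomorphisms are dense in the whole cone.

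\medskip

For convex functions the outcome is the opposite. Let $\ConvO(\RR^n)$ be the space of lower semi-continuous convex functions $\RR^n\to(-\infty,\infty]$ that are finite near $0$, with the topology of epi-convergence. A map $\Psi$ on this space is \emph{radially equivariant} if $\Psi(f(t\,\cdot))[x]=\Psi(f)[tx]$ for $t>0$. Building on a construction of Hofst\"atter and Schuster \cite{HS}, Hofst\"atter and Knoerr obtained the following counterpart of Kiderlen's theorem.

\begin{theorem}[Hofst\"atter--Knoerr \cite{HK}]\label{thm:HK}
The continuous, additive, monotone, radially and $\SO(n)$-equivariant maps of $\ConvO(\RR^n)$ into itself are exactly the maps
$\Psi(f)[x]=\int f(|x|\vartheta_xy)\,d\mu(y)$, where $\mu$ is a finite, non-negative, zonal measure on $\RR^n$ with compact support.
\end{theorem}

We solve the same problem without the monotonicity assumption.

\begin{MainTheorem}\label{D}
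A map $\Psi:\ConvO(\RR^n)\to\ConvO(\RR^n)$ is continuous, additive, radially and $\SO(n)$-equivariant if and only if
\begin{equation}\label{eq:D}
\Psi(f)[x]=cf(0)+\int_{\RR^n\setminus\{0\}}\bigl(f(|x|\vartheta_xy)-f(0)\bigr)\,d\mu(y)
\end{equation}
with $c\in\RR$ and a non-negative zonal measure $\mu$ on $\RR^n\setminus\{0\}$ that has bounded support and satisfies $\int|y|\,d\mu(y)<\infty$. The pair $(c,\mu)$ is unique.
\end{MainTheorem}

\begin{MainCorollary}\label{E}
A Minkowski endomorphism $\Phi$ is of the form $h_{\Phi K}=\Psi(h_K)$, with $\Psi$ as in Theorem~\ref{D}, if and only if it is monotone.
\end{MainCorollary}

Theorems~\ref{A} to \ref{C} rest on one construction. Starting from a positive density, we solve a non-linear ordinary differential equation that writes a radius of curvature of $\Phi K$ as an integral of second derivatives of $h_K$ along a single vector field. This representation allows us to cut many thin negative spikes into the density without leaving the cone. We then construct bodies for which the resulting radius of curvature almost vanishes. Their curvature is concentrated on the spikes by one-dimensional oscillations, as in the laminates of the calculus of variations. There are so many of these bodies that the modified endomorphism can only be decomposed into summands that are, on average, close to its own multiples.

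\medskip

Section~\ref{sec:back} expresses the convexity condition in an affine chart, and Section~\ref{sec:constr} contains the construction. The remaining four sections prove the main results in order.

\section{Background on Minkowski Endomorphisms}\label{sec:back}

We refer to \cite{S3} for standard facts on convex bodies. By Theorem~\ref{thm:KD}, the Minkowski endomorphisms with $\Phi B^n\subset rB^n$ form a compact metrizable convex set, on which pointwise convergence is weak convergence of the centered generating measures. By the Krein--Milman theorem, the normalized indecomposable endomorphisms form a generating set.

We will use the following consequence of compactness, known as Finsler's lemma. If $B_0\ge0$ and $B_1$ are continuous fields of quadratic forms on a compact set, and $B_1$ is everywhere positive definite on $\ker B_0$, then $MB_0+B_1\ge0$ for all large $M$.

\medskip

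Fix a unit vector $v\in e^\perp$. Functions on the sphere are extended $1$-homogeneously. Let $J$ be the linear map with $Je=v$, $Jv=-e$ that vanishes on $\{e,v\}^\perp$. If $h$ is $C^2$ near $\supp\mu$, then
\begin{equation}\label{eq:L}
L_\mu(h):=D^2(h*\mu)(e)(v,v)=\int\Bigl(h(u)+\frac{d^2}{ds^2}\Big|_{s=0}h(\exp(sJ)u)\Bigr)d\mu(u).
\end{equation}
By equivariance and approximation, $\mu$ generates a Minkowski endomorphism if and only if $L_\mu\ge0$ on smooth support functions.

Let $B_R$ be the closed ball of radius $R$ in $e^\perp$. We write its points as $y=\rho w$ with $|w|=1$, and set
\[
w_v=\langle w,v\rangle,\qquad \bar v=v-w_vw,\qquad q=1+\rho^2 .
\]
Square brackets $[\,\cdot\,]$ denote the average over $w$ for fixed $\rho$, and a prime denotes $d/d\rho$. A signed measure $\nu$ on $[0,R]$ defines a zonal measure $\mu_\nu$ on the cap of radius $\arctan R$ by
\[
\int h\,d\mu_\nu=\int_{[0,R]}[h(e+\rho w)]\,d\nu(\rho).
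\]
Every zonal measure on this cap arises in this way. We identify a function $\gamma$ with the measure $\gamma\,d\rho$. For $f\in C^2(B_R)$ put
\begin{gather*}
P=[w_v^2D^2f(w,w)],\qquad Q=[w_vD^2f(w,v)],\qquad V=[D^2f(v,v)],\\
W=\rho^{-1}[(1-(n-1)w_v^2)f],\qquad U=(n-2)\bigl([w_v^2f]'-W\bigr),\\
p_f=q(\rho^2P+V)+n\rho W .
\end{gather*}

\begin{lemma}\label{lem:moments}
The functions $U$ and $W$ extend to $C^1$ functions on $[0,R]$ vanishing at $0$, and
\begin{equation}\label{eq:moments}
W'=P-Q,\qquad U'=(n-2)Q,\qquad U=\rho(V-Q).
\end{equation}
If $h$ is $C^2$ near $e+B_R$ and $f=h(e+\cdot)$, then $L_{\mu_\nu}(h)=\int p_f\,d\nu$.
\end{lemma}

\begin{proof}
On the unit sphere of $e^\perp$ we have $\Div\bar v=-(n-2)w_v$ and $\Div(w_v\bar v)=1-(n-1)w_v^2$. The second identity gives
\[
W=-[w_v\partial_{\bar v}f],\qquad U=(n-2)[w_v\partial_vf].
\]
These vanish at $0$, and differentiating them gives the first two equations in \eqref{eq:moments}. The first identity gives $U=\rho[\partial_{\bar v}\partial_vf]=\rho(V-Q)$.

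At $u=e+y$, the integrand of \eqref{eq:L} is $D^2h(Ju,Ju)+\langle\nabla h,u+J^2u\rangle$. Now $u$ lies in the kernel of $D^2h$, and $Ju$ is congruent to $X=v+\rho^2w_vw$ modulo $u$. So the average of the integrand is
\begin{equation}\label{eq:pf}
[D^2f(X,X)]+\rho[\partial_wf-w_v\partial_vf].
\end{equation}
The first term is $V+2\rho^2Q+\rho^4P$. Since $[\partial_wf]=(\rho W)'+(n-1)[w_v^2f]'$, the second is
\[
\rho(nW+\rho W'+U)=n\rho W+\rho^2(P-2Q+V).
\]
Their sum is $p_f$.
\end{proof}

Let $\mathcal F$ be the set of Minkowski endomorphisms that have a generating measure of the form $\mu_\nu+m\delta_{-e}$, where $\nu$ is a signed measure on $[0,R]$ and $m\in\RR$.

\begin{lemma}\label{lem:face}
\begin{enumerate}
\item The set $\mathcal F$ is closed. A probability measure on a compact set of Minkowski endomorphisms whose barycenter lies in $\mathcal F$ is concentrated on $\mathcal F$.
\item The pair $(\nu,m)$ depends linearly on $\Phi\in\mathcal F$. It is bounded and weakly continuous on compact subsets of $\mathcal F$.
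\item We have $m\ge0$, $\nu(\{0\})\ge0$, and $\int p_f\,d\nu\ge0$ for all convex $f\in C^2(B_R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta$ be the spherical distance from $e$, and let $\Omega=\{\arctan R<\theta<\pi\}$. Choose a continuous $r\ge0$ on $[0,\pi]$, positive exactly on $(\arctan R,\pi)$, with $\int_0^\pi r(\tau)\cos\tau\,d\tau=0$. The function
\[
h_0=\int_0^\theta\sin(\theta-\tau)\,r(\tau)\,d\tau
\]
is $C^2$. Its Hessian has the tangential eigenvalues $r(\theta)$ and $\frac1{\sin\theta}\int_0^\theta r(\tau)\cos\tau\,d\tau$, which are positive on $\Omega$ and zero elsewhere. Hence $\Phi_\mu\mapsto L_\mu(h_0)$ is a non-negative linear functional that is continuous on compact sets and vanishes on $\mathcal F$.

Conversely, let $L_\mu(h_0)=0$. For $\eta\in C_c^\infty(\Omega)$, both $h_0\pm\varepsilon\eta$ are convex for small $\varepsilon$, so $L_\mu(\eta)=0$. On $\Omega$ write $\mu=g(t)\,du$, where $t=\langle u,e\rangle$ and $g$ is a distribution. Differentiating $|x|g(\langle u,x\rangle/|x|)$ twice in $x$, we obtain
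\[
g''(t)\langle u,v\rangle^2+g(t)-tg'(t)=0\quad\text{on }\Omega .
\]
Thus $g''=0=g-tg'$, so $g$ is a multiple of $t$ and $\Phi_\mu\in\mathcal F$. This proves the claim on barycenters. That $g$ is a multiple of $t$ on $\Omega$ is clearly a closed condition.

(2) For the centered generating measure, this multiple of $t$ can be read off with one fixed test function on $\Omega$. The claim then follows from Theorem~\ref{thm:KD}.

(3) Evaluating $L$ at the support function of the convex hull of $B^n$ and a distant point on the ray through $e$ gives $m\ge0$. Let $f\in C^2(B_R)$ be convex. Replacing $f$ by $f(r\,\cdot)$ and letting $r\uparrow1$, we may assume that $f$ is defined on a larger ball. Let $K_f$ be the convex hull of the points
\begin{equation}\label{eq:Kf}
(f(y)-\langle y,\nabla f(y)\rangle)\,e+\nabla f(y).
\end{equation}
Then $h(K_f,e+\cdot)=f$ near $B_R$. Adding a distant point on the ray through $-e$ preserves this and makes the support function linear near $-e$. Lemma~\ref{lem:moments} now gives $\int p_f\,d\nu\ge0$. Finally, for $f=\delta\sqrt{\delta^2+|y|^2}$ and $\delta\to0$, the functions $p_f$ converge boundedly to the indicator of $\{0\}$.
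\end{proof}

\section{Non-Monotone Endomorphisms and Extremal Functions}\label{sec:constr}

\subsection{General Construction}
We begin with a sufficient condition for a signed density to generate an endomorphism.

\begin{proposition}\label{prop:square}
Let $\gamma\in C([0,R])$ and $\Gamma(\rho)=\int_\rho^Rr\gamma(r)\,dr$. Let $\lambda\in C^1((0,R])$ be bounded with $\lambda(R)=0$. Suppose that
\[
E:=q\rho^2\gamma+n\Gamma\ge0,\qquad A:=q^2\gamma+(n-2)\lambda\ge0,
\]
and that, with $a=\sqrt E$ and $b=\sqrt A-\sqrt E$,
\begin{equation}\label{eq:ode}
\rho\lambda'=b^2-q\gamma .
\end{equation}
Then, for all $f\in C^2(B_R)$,
\begin{equation}\label{eq:square}
\int_0^Rp_f\gamma\,d\rho=\int_0^R\bigl[D^2f(aw_vw+bv,\,aw_vw+bv)\bigr]\,d\rho .
\end{equation}
In particular, $\mu_\gamma$ generates a Minkowski endomorphism.
\end{proposition}

\begin{proof}
We have $\int\rho\gamma W=\int\Gamma W'$ and $\int(\lambda U)'=0$. By \eqref{eq:moments}, the left side of \eqref{eq:square} therefore equals
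\[
\int_0^R q\gamma(\rho^2P+V)+n\Gamma(P-Q)+\rho\lambda'(V-Q)+(n-2)\lambda Q\;d\rho .
\]
The coefficients of $P$ and $V$ are $a^2$ and $b^2$, and that of $Q$ is
\begin{equation}\label{eq:cross}
(n-2)\lambda-n\Gamma-\rho\lambda'=A-a^2-b^2=2ab.\qedhere
\end{equation}
\end{proof}

From now on, $0<R<\tan\theta_n$, and $\gamma$ is a polynomial that is positive on $[0,R]$. We use the abbreviations
\begin{equation}\label{eq:DH}
\begin{aligned}
\Delta&=(n-2)\lambda-n\Gamma=A-E-q\gamma,\\
H&=nq\Gamma-(n-2)\rho^2\lambda=qE-\rho^2A .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ode}
Equation \eqref{eq:ode} has a bounded analytic solution on $(0,R]$ with $\lambda(R)=0$, and $\Delta,H>0$ on $(0,R)$. The function $k=1-\sqrt{E/A}$ takes values in a compact subset of $(0,1)$, and $\rho k'$ is bounded.
\end{lemma}

\begin{proof}
We solve the equation from $R$ towards $0$. The function $E$ is positive on $[0,R]$, so the equation is analytic as long as $\Delta\ge0$. We have $\Delta(R)=0$ and
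\[
-\rho\Delta'=(n-2)(q\gamma-b^2)-n\rho^2\gamma .
\]
At a zero of $\Delta$, the inequality $E\ge q\rho^2\gamma$ gives
\[
0<b=\sqrt{E+q\gamma}-\sqrt E\le\sqrt{q\gamma}\,(\sqrt q-\rho).
\]
Hence, with $\rho=\tan\theta$,
\[
-\rho\Delta'\ge\rho^2\gamma\Bigl(\frac{2(n-2)}{\sin\theta(1+\sin\theta)}-n\Bigr)>0 .
\]
So $\Delta$ becomes and stays positive as $\rho$ decreases. If $\Delta$ exceeds a constant depending only on upper bounds for $q\gamma$ and $E$, then $b^2>q\gamma$ and $\Delta'>0$. So $\Delta$ stays bounded, and the solution exists on $(0,R]$.

Since $-\lambda'\le q\gamma/\rho$ and $q/\rho^2$ decreases, we have $\rho^2\lambda\le q\Gamma$. Thus $H\ge2q\Gamma$. Finally, $E$ and $A-E$ lie between positive constants, and $\rho\lambda'$ is bounded. This gives the claims on $k$.
\end{proof}

We put
\[
l=1-k,\qquad Z=lw_vw+kv .
\]
Then $\langle Z,w\rangle=w_v$, and the integrand on the right of \eqref{eq:square} is $A\,[D^2f(Z,Z)]$. Next we insert the spikes.

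\begin{lemma}\label{lem:spikes}
There are pairs $(\gamma_j,\lambda_j)$ satisfying the assumptions of Proposition~\ref{prop:square}, and smooth functions $\omega_j\ge0$ on $[0,R]$, with the following properties.
\begin{enumerate}
\item The functions $\gamma_j$, $\lambda_j$ and $\rho\lambda_j'$ are uniformly bounded.
\item $\gamma_j=\gamma$ outside a set of measure at most $1/j$, and $\lambda_j\to\lambda$ locally uniformly on $(0,R]$.
\item $|\int_0^\rho(\omega_j-1)|\le R/j$ for all $\rho$, and $q^2\gamma_j=-(n-2)\lambda_j$ on $\supp\omega_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $[0,R]$ into $j$ equal intervals. Let $\chi_j$ be smooth with values in $[0,1]$, equal to $1$ near their midpoints, and zero outside the $\delta$-neighborhoods of the midpoints, where $\delta<R/(4j)$. Consider the system for $(\Gamma_j,\lambda_j)$ that consists of $\Gamma_j'=-\rho\gamma_j$ and \eqref{eq:ode}, with zero data at $R$, where
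\[
\gamma_j:=(1-\chi_j)\gamma-\chi_j(n-2)\lambda_j/q^2 .
\]
Here $A_j=(1-\chi_j)(q^2\gamma+(n-2)\lambda_j)$ and $qE_j=H_j+\rho^2A_j$.

The system differs from the original one only on $\supp\chi_j$. There, by Lemma~\ref{lem:ode}, both $H_j$ and $q^2\gamma+(n-2)\lambda_j$ are bounded below by positive constants as long as $(\Gamma_j,\lambda_j)$ is near $(\Gamma,\lambda)$. So on $[R/(4j),R]$, near $(\Gamma,\lambda)$, the right-hand side is bounded and Lipschitz in the unknowns, uniformly in $\delta$. By Gronwall's lemma, $(\Gamma_j,\lambda_j)\to(\Gamma,\lambda)$ uniformly on this interval as $\delta\to0$.

Choose $\delta\le1/(2j^2)$ so small that the deviation is at most $1/j$ and that $\Gamma_j,\Delta_j>0$ at $R/(4j)$. On $(0,R/(4j)]$ we have $\gamma_j=\gamma$, and the proof of Lemma~\ref{lem:ode} continues the solution with a bound independent of $j$. Finally, choose $\omega_j$ supported in $\{\chi_j=1\}$ with mean value $1$ on each of the $j$ intervals.
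\end{proof}

Call a pair $f,T\in C^2(B_R)$ \emph{admissible} if $T\ge0$, $T$ vanishes near $0$, and $D^2f\ge T\,w\otimes w$. Its \emph{defect} is
\[
\mathcal D(f,T)=\int_0^RA\,[D^2f(Z,Z)-w_v^2T]\,d\rho\ge0 .
\]
The part $T\,w\otimes w$ of the Hessian can be moved onto the spikes.

\begin{lemma}\label{lem:lam}
If $(f,T)$ is admissible, then there are convex $f_j\in C^2(B_R)$ such that $f_j\to f$ in $C^1$,
\[
p_{f_j}=p_f+q^2(\omega_j-1)[w_v^2T]+o(1)\quad\text{uniformly on }[0,R],
\]
and $\int p_{f_j}\gamma_j\,d\rho\to\mathcal D(f,T)$.
\end{lemma}

\begin{proof}
Let $g_j''=\omega_j-1$ with $g_j(0)=g_j'(0)=0$. Then $g_j$ and $g_j'$ are $O(1/j)$, so
\[
D^2\bigl(f+g_j(\rho)T\bigr)=D^2f+(\omega_j-1)T\,w\otimes w+O(1/j).
\]
Hence $f_j=f+g_j(\rho)T+M|y|^2/j$ is convex for a suitable constant $M$, and the formula for $p_{f_j}$ follows. By Lemma~\ref{lem:spikes}, the functions $q^2(1-\omega_j)\gamma_j=q^2\gamma_j+(n-2)\lambda_j\omega_j$ converge to $A$ when tested against continuous functions that vanish near $0$. Together with \eqref{eq:square}, this gives the last claim.
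\end{proof}

\subsection{An Extremal Function}
The next proposition shows that the spikes are asymptotically as deep as possible. It solves a degenerate hyperbolic equation by an ansatz that is polynomial in the angular variable.

\begin{proposition}\label{prop:extremal}
There are $f_*\in C^2(B_R)$ and $T_*\in C(B_R)$, both smooth away from $0$, such that $f_*=O(\rho^4)$, $D^2f_*=O(\rho^2)$, and on $B_R\setminus\{0\}$
\[
T_*>0,\qquad B_*:=D^2f_*-T_*\,w\otimes w\ge0,\qquad B_*Z=0 .
\]
Where $w_v\neq0$, the kernel of $B_*$ is exactly $\RR Z$.
\end{proposition}

\begin{proof}
We first work in a plane containing $v$. Use polar coordinates $(\rho,\varphi)$ with $w_v=\cos\varphi$, and the frame $w$, $\tau=\partial_\varphi w$. Put $\xi=\sin^2\varphi$, $\partial=\rho\,\partial_\rho$ and $\kappa=k(1-k)$. We look for polynomials $S=\sum_{i=0}^NS_i(\rho)\xi^i$ and $C=\sum_{i=0}^NC_i(\rho)\xi^i$ such that the Hessian of $f_*$ has the entries
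\begin{equation}\label{eq:ansatz}
f_{ww}=(1-\xi)C+k\xi S,\qquad f_{w\tau}=k\sin\varphi\cos\varphi\,S,\qquad f_{\tau\tau}=(1-\xi)S .
\end{equation}
The integrability conditions for a Hessian are
\begin{equation}\label{eq:codazzi}
\partial_\rho(\rho f_{\tau\tau})=f_{ww}+\partial_\varphi f_{w\tau},\qquad \partial_\rho(\rho^2f_{w\tau})=\rho\,\partial_\varphi f_{ww}.
\end{equation}
Comparing coefficients, with $C_{N+1}=0$, turns them into
\begin{align}
\partial S_i&=(2ki-l)S_i+C_i,\label{eq:S}\\
(2i+2+k)C_i&=(2i+2)C_{i+1}+\bigl((2i+1)\kappa-\partial k\bigr)S_i\label{eq:C}
\end{align}
for $0\le i\le N$. The recursion \eqref{eq:C} expresses the $C_i$ linearly through the $S_i$, so \eqref{eq:S} is a linear system of ordinary differential equations.

\medskip
\noindent\emph{Claim.} If $N$ is large and $0\le S_0\le\dots\le S_N\neq0$, then
\[
C_i>0,\qquad C_{i+1}-C_i\ge-2kS_i\qquad(0\le i\le N).
\]

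Let $\kappa_0=\inf\kappa>0$ and $k_1=\sup|\partial k|$, and fix $i_0\ge k_1/\kappa_0$. For $i\ge i_0$, downward induction in \eqref{eq:C} gives $C_i>0$ and
\[
\frac{C_i}{i+1}\ge\frac{C_{i+1}}{i+2}+\frac{\kappa_0S_i}{2(i+2)} .
\]
Thus $C_{i_0}\ge M_NS_{i_0}$, where $M_N\to\infty$ because the harmonic series diverges. For $i<i_0$ we have $C_i\ge\frac12C_{i+1}-k_1S_{i_0}$ as long as $C_{i+1}\ge0$. For large $N$ this yields $C_i\ge4^{-i_0}C_{i_0}>0$ and $kC_i\ge k_1S_i$ for all $i<i_0$. Now \eqref{eq:C} and $\kappa\le k$ imply
\[
C_{i+1}-C_i\ge\frac{kC_i-k_1S_i}{2i+2}-kS_i .
\]
The fraction is non-negative for $i<i_0$ and at least $-kS_i$ for $i\ge i_0$. This proves the claim.

\medskip
Fix such an $N$ with $2N\inf k\ge3$. By the claim, the following holds on the cone $0\le S_0\le\dots\le S_N$: if $S_0=0$, then $\partial S_0\ge0$, and if $S_{i+1}=S_i$, then
\[
\partial(S_{i+1}-S_i)=2kS_i+C_{i+1}-C_i\ge0 .
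\]
So in the coordinates $S_0,S_1-S_0,\dots,S_N-S_{N-1}$, the matrix of the system has non-negative off-diagonal entries. The cone is therefore invariant as $\rho$ increases.

Start non-zero solutions in the cone at points tending to $0$, normalize them by $S_N(R)=1$, and pass to a subsequence for which the values at $R$ converge. The limit is a non-zero solution that lies in the cone on all of $(0,R]$. It has $S_0>0$, since $\partial S_0=C_0>0$ at any zero of $S_0$. Moreover $\partial S_N\ge2S_N$, so all $S_i$ and $C_i$ are $O(\rho^2)$.

Define $f_*$ by integrating $f_{ww}$ twice in $\rho$, starting at $0$. By \eqref{eq:codazzi}, its Hessian is \eqref{eq:ansatz}. With $T_*=(1-\xi)C+\kappa\xi S>0$ we get
\[
D^2f_*-T_*\,w\otimes w=S\,(k\sin\varphi\,w+\cos\varphi\,\tau)^{\otimes2},
\]
and the kernel of this form is spanned by $Z=\cos\varphi\,w-k\sin\varphi\,\tau$.

Both $f_*$ and $T_*$ are polynomials in $\xi$, so setting $\xi=1-w_v^2$ extends them to $B_R$ with the stated regularity. Let $r$ be the distance to the axis $\RR v$. In the additional directions, the Hessian has the eigenvalue $\partial_rf_*/r$, to be read as $\partial_r^2f_*$ on the axis. This is an average of $\partial_r^2f_*$ along a segment perpendicular to the axis. It is non-negative, and it is positive if $w_v\ne0$, because the planar Hessian is positive definite there.
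\end{proof}

\subsection{Perturbations}
Let $\mathcal A$ be the space of all functions $p_\eta$, where $\eta\in C^\infty(B_R)$ vanishes near $v^\perp$ and satisfies $[D^2\eta(Z,Z)]=0$ for all $\rho$.

\begin{lemma}\label{lem:pm}
For $\psi\in\mathcal A$ and $\varepsilon>0$ there are convex $f_j^\pm\in C^2(B_R)$ such that $p_{f_j^+}-p_{f_j^-}\to\psi$ uniformly and, for all large $j$,
\[
\int_0^Rp_{f_j^\pm}\gamma_j\,d\rho\le\varepsilon,\qquad p_{f_j^\pm}(0)\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Write $\psi=p_\eta$ and put $T_\eta=D^2\eta(Z,Z)/w_v^2$. Then $[w_v^2T_\eta]=0$, and the quadratic form $D^2\eta-T_\eta\,w\otimes w$ vanishes at $Z$. Let $\delta>0$. By Proposition~\ref{prop:extremal} and Finsler's lemma, there is an $M>0$ such that
\[
MB_*+D^2\eta-T_\eta\,w\otimes w+2\delta\,\mathrm{Id}\ge0,\qquad MT_*+T_\eta\ge0
\]
on $\supp\eta$. Let $\chi$ be a smooth radial cut-off that vanishes near $0$ and equals $1$ outside a small ball disjoint from $\supp\eta$. The pairs
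\[
(f^-,T^-)=(Mf_*+\delta|y|^2,\,M\chi T_*),\qquad (f^+,T^+)=(f^-+\eta,\,T^-+T_\eta)
\]
are admissible, and $p_{f^\pm}(0)=2\delta$. Both have the defect
\[
\int_0^RA\,\bigl[2\delta|Z|^2+M(1-\chi)w_v^2T_*\bigr]\,d\rho ,
\]
which is less than $\varepsilon$ if we choose first $\delta<\varepsilon/2$ and then the ball small enough. Now apply Lemma~\ref{lem:lam}. The oscillating terms cancel in $p_{f_j^+}-p_{f_j^-}$.
\end{proof}

\begin{lemma}\label{lem:ann}
A signed measure on $[0,R]$ annihilates $\mathcal A$ if and only if it is a linear combination of $\gamma$ and $\delta_0$.
\end{lemma}

\begin{proof}
Clearly $\delta_0$ annihilates $\mathcal A$, and so does $\gamma$ by \eqref{eq:square}.

Every pair $(U,W)$ of smooth functions on $[0,R]$ that vanish near $0$ comes from a smooth $\eta$ vanishing near $v^\perp$. Indeed, only $[\eta]$ and $[w_v^2\eta]$ have to be prescribed, and this can be done with $\eta=F_1(\rho)\eta_1(w)+F_2(\rho)\eta_2(w)$ for two fixed functions $\eta_1,\eta_2$ supported in $\{|w_v|\ge\frac12\}$. By \eqref{eq:moments},
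\begin{equation}\label{eq:ZZ}
[D^2\eta(Z,Z)]=\frac{U'}{n-2}+l^2W'+k^2\frac U\rho .
\end{equation}
Therefore $\mathcal A$ consists of the functions $\psi$ for which the system
\begin{equation}\label{eq:sys}
U'=-(n-2)\bigl(l^2W'+k^2U/\rho\bigr),\qquad gW'=\ell(U,W)-\psi
\end{equation}
has a smooth solution on $[0,R]$ that vanishes near $0$. Here
\[
g=q(ql^2-\rho^2)=qH/A,\qquad \ell(U,W)=q(1-qk^2)U/\rho+n\rho W .
\]

By Lemma~\ref{lem:ode}, $g>0$ on $(0,R)$. At $R$ we have $g=0$, $A=q^2\gamma$ and $b^2=k^2q^2\gamma$. So \eqref{eq:ode} and \eqref{eq:DH} give, with all terms evaluated at $R$,
\[
g'=R\bigl((n-2)(1-qk^2)-n\bigr)=-\ell(z_0)<0,\qquad\text{where } z_0=(-(n-2)l^2,1).
\]
Thus the homogeneous system has a singularity of the first kind at $R$. Its residue is the map $z\mapsto\ell(z)z_0/g'(R)$, with eigenvalues $0$ and $-1$. As no eigenvalue is a positive integer, a non-zero vector in the kernel is the value at $R$ of an analytic solution \cite[Ch.~4]{CL}.

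For $\psi\in C_c^\infty(0,R)$, solve \eqref{eq:sys} on $(0,R)$ with zero data near $0$. Near $R$, the solution lies in the two-dimensional space of homogeneous solutions. It is a multiple of the analytic one under a single linear condition on $\psi$. So $\mathcal A\cap C_c^\infty(0,R)$ has codimension at most one in $C_c^\infty(0,R)$. Consequently, a measure that annihilates $\mathcal A$ is a multiple of $\gamma$ on $(0,R)$.

It remains to show that $\delta_R$ does not annihilate $\mathcal A$. Let $W$ increase from $0$ to $1$ inside $(R-\delta,R)$, and define $U$ and $\psi$ by \eqref{eq:sys}. As $\delta\to0$, we have $(U,W)(R)\to z_0$, and hence $\psi(R)\to\ell(z_0)\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

We prove a slightly more general statement, which is also needed for Theorem~\ref{B}.

\begin{theorem}\label{thm:rigid}
Let $\mathcal X$ be a compact set of Minkowski endomorphisms. Suppose that, for infinitely many $j$, its closed convex hull contains an endomorphism generated by
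\[
c_j\mu_{\gamma_j}+m_j^+\delta_e+m_j^-\delta_{-e},\qquad\text{where } c_j\to c,\quad m_j^\pm\to m^\pm .
\]
Then the limit of these endomorphisms is the barycenter of a probability measure $\PP$ on $\mathcal X$ such that $\PP$-almost every endomorphism is generated by a non-negative combination of $\mu_\gamma$, $\delta_e$ and $\delta_{-e}$.
\end{theorem}

\begin{proof}
The $j$th endomorphism is the barycenter of a probability measure $\PP_j$ on $\mathcal X$. By Lemma~\ref{lem:face}, $\PP_j$ is concentrated on the compact set $\mathcal X\cap\mathcal F$, and the measures $\nu=\nu_\Phi$ have mean $c_j\gamma_j+m_j^+\delta_0$. Along a subsequence, $\PP_j$ converges weakly to a probability measure $\PP$ with the required barycenter.

Let $\psi\in\mathcal A$ and $\varepsilon>0$, and take $f_j^\pm$ from Lemma~\ref{lem:pm}. Since both integrals $\int p_{f_j^\pm}\,d\nu_\Phi$ are non-negative,
\[
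\Bigl|\int\psi\,d\nu_\Phi\Bigr|\le\int\bigl(p_{f_j^+}+p_{f_j^-}\bigr)\,d\nu_\Phi+o(1)
\]
uniformly in $\Phi\in\mathcal X\cap\mathcal F$. Integrating with respect to $\PP_j$ and letting $j\to\infty$ gives
\[
\int\Bigl|\int\psi\,d\nu_\Phi\Bigr|\,d\PP(\Phi)\le2\varepsilon\,(|c|+|m^+|).
\]
As $\varepsilon$ is arbitrary and $\mathcal A$ is separable, $\PP$-almost every $\nu_\Phi$ annihilates $\mathcal A$. By Lemma~\ref{lem:ann}, it is a combination of $\gamma$ and $\delta_0$.

The masses at $\pm e$ are non-negative by Lemma~\ref{lem:face}(3). So is the coefficient of $\gamma$, because $p_{f_*}(0)=0$, while $p_{f_*}>0$ on $(0,R]$ by \eqref{eq:pf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\mathcal X$ be the closure of a generating set. It is compact, and its closed convex hull contains all normalized endomorphisms. Apply Theorem~\ref{thm:rigid} with $c_j=1/\mu_{\gamma_j}(\Sph^{n-1})$ and $m_j^\pm=0$. The masses at $\pm e$ are non-negative and have mean zero, so they vanish $\PP$-almost surely. Hence $\mathcal X$ contains the normalized multiple of $\Phi_{\mu_\gamma}$.

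Every zonal probability measure on the cap of radius $\theta_n$ is a weak limit of measures $\mu_\gamma$, with $R<\tan\theta_n$ and $\gamma$ a positive polynomial on $[0,R]$. This proves the first claim. The second follows because the normalized indecomposable endomorphisms form a generating set.
\end{proof}

\section{Proof of Theorem~\ref{B}}

Put $d=n-i+1\ge3$, and choose a subspace $\RR^d\subset\RR^n$ containing $e$. In this section the preceding results are applied in dimension $d$; in particular, $R<\tan\theta_d$.

Let $I$ be a unit cube in $(\RR^d)^\perp$, let $\Phi\in\MVal_i$ and $K\in\K^d$. By McMullen's polynomiality theorem \cite[Sec.~6.3]{S3}, $h(\Phi(K+rI),\cdot)$ is a polynomial in $r\ge0$. Its degree is at most $i-1$, because $\Phi$ vanishes on bodies of dimension less than $i$. The coefficient of $r^{i-1}$ is a continuous, translation-invariant valuation of degree one in $K$, hence additive. Therefore
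\[
\Phi^\flat K=\lim_{r\to\infty}r^{1-i}\,\Phi(K+rI)\,|\,\RR^d
\]
defines a Minkowski endomorphism of $\K^d$; the bar denotes orthogonal projection. By interpolation, each value $h(\Phi^\flat K,u)$ is a fixed finite linear combination of values $h(\Phi(K+rI),u)$. In particular, $\Phi\mapsto\Phi^\flat$ is linear and continuous.

The main step is to show that the endomorphisms of Section~\ref{sec:constr} lie in the image of this map, once point masses at the poles are added.

\begin{proposition}\label{prop:lift}
Let $2\le i\le n-2$. There are $M>0$ and $\Phi_j\in\MVal_i$ such that the balls $\Phi_jB^n$ are uniformly bounded and $\Phi_j^\flat$ is generated by
\[
\mu_{\gamma_j}+\Bigl(M-\int_0^R\gamma_j\Bigr)\delta_e+M\delta_{-e}.
\]
\end{proposition}

\begin{proof}
In this proof we drop the index $j$ from $\gamma_j,\Gamma_j,\lambda_j,a_j,b_j$. A prime now denotes the derivative with respect to $t\in(-1,1)$, and a dot the derivative with respect to $\rho$. Put $s=\sqrt{1-t^2}$. On the cap $t\ge(1+R^2)^{-1/2}$ let $\rho=s/t$, so that $q=t^{-2}$ and $\frac d{dt}=-\frac qs\frac d{d\rho}$. Extend $\gamma$, $\Gamma$, $\lambda$ and $\int_\rho^R\gamma$ by zero outside the cap, and define
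\[
\alpha=s^{-d}\Gamma,\qquad\beta=s^{1-d}\Bigl(M-\int_\rho^R\gamma\Bigr),\qquad\phi=t\beta+s^{2-d}(\lambda-\Gamma).
\]
These functions are continuous and piecewise $C^1$, and
\begin{equation}\label{eq:deriv}
\begin{gathered}
s^2\alpha'-dt\alpha=s^{2-d}t^{-3}\gamma,\qquad s^2\beta'-(d-1)t\beta=-s^{2-d}t^{-2}\gamma,\\
\phi'=\beta+t\beta'+(d-2)ts^{-d}(\lambda-\Gamma)-s^{1-d}t^{-2}(\dot\lambda+\rho\gamma).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:spikes}(1), $s^{d+1}\phi'=M(1+(d-2)t^2)+O(1)$, uniformly in $j$ and $M$. We fix $M$ so large that $\phi'\ge0$ for all $j$.

\medskip
\noindent\emph{Step 1: The valuation.} Since $\beta$ is smooth and even near $0$, we can define $G$ by $G''=-\beta'/t$, $G(0)=M$ and $G'(0)=0$. Then
\begin{equation}\label{eq:G}
G-tG'=\beta,\qquad s^2G''+(d-1)\beta=s^{2-d}t^{-3}\gamma=s^2\alpha'-dt\alpha ,
\end{equation}
and $G=O(s^{5/2-d})$ uniformly in $j$.

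Let $S_i(K,\cdot)$ be the $i$th area measure. We normalize it so that, for a polytope, it is the sum over the $i$-faces $F$ of $\mathrm{vol}_i(F)$ times $(d-2)$-dimensional Hausdorff measure on $N_F\cap\Sph^{n-1}$, where $N_F$ is the normal cone. Put
\[
H_K(x)=|x|\int_{\Sph^{n-1}}G(\langle u,x\rangle/|x|)\,dS_i(K,u).
\]
By Firey's estimate \cite{Fi}, a cap of radius $\delta$ has $S_i(K,\cdot)$-measure $O(\delta^{d-2})$, uniformly for $K$ in a bounded set. So the singularities of $G$ are uniformly integrable, and $H_K(x)$ is continuous in $(K,x)$ and locally bounded uniformly in $j$. Once $H_K$ is known to be convex, it is therefore the support function of a member of $\MVal_i$ evaluated at $K$.

\medskip
\noindent\emph{Step 2: Convexity.} We may assume that $K$ is an $n$-dimensional polytope. Then $H_K$ is $C^2$ outside the linear spans of the cones $N_F$; the jump of $G''$ occurs on a null set of $S_i(K,\cdot)$. These spans have codimension $i\ge2$, so generic lines avoid them. By equivariance, it suffices to show that
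\[
D^2H_K(e)(v,v)=\int(G''z^2+\beta)\,dS_i(K,u)\ge0,\qquad t=\langle u,e\rangle,\quad z=\langle u,v\rangle,
\]
whenever $e$ lies in none of the spans.

On $N_F$, let $\pi$ be the orthogonal projection onto the direction space of $F$. Consider the fields
\[
Y_1=\alpha z^2e+\beta zv,\qquad Y_2=\phi\,\bigl(|\pi v|^2e-\langle\pi e,\pi v\rangle v\bigr),
\]
extended homogeneously of degree $2-d$. We claim that their divergences along the cones $N_F$ have integral zero with respect to $S_i(K,\cdot)$.

Apply the divergence theorem to the tangential parts of the fields on $N_F\cap\{1\le|x|\le2\}$. Since $\dim N_F=d-1$, the fluxes through the two spheres cancel. The facets of $N_F$ are the cones $N_{F'}$, where $F'\supset F$ is an $(i+1)$-face, and the inner conormal is the outer unit normal $\mathbf n_{F,F'}$ of $F$ in $F'$. The flux density $\langle Y_2,\mathbf n_{F,F'}\rangle$ does not change if $\pi$ is replaced by $\pi+\mathbf n_{F,F'}^{\otimes2}$, which is the projection belonging to $F'$. So both flux densities are scalar products of $\mathbf n_{F,F'}$ with a vector that does not depend on $F$. They cancel by Minkowski's relation $\sum_{F\subset F'}\mathrm{vol}_i(F)\,\mathbf n_{F,F'}=0$. This proves the claim.

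Put $\tilde\phi=-(d-2)\phi-t\phi'$. On the sphere, the divergences are
\begin{align*}
\Div Y_1={}&\beta+\bigl(s^2\alpha'-dt\alpha-t\beta'-(d-1)\beta\bigr)z^2\\
&-\alpha'z^2|\pi e|^2-(2\alpha+\beta')z\langle\pi e,\pi v\rangle-\beta|\pi v|^2,\\
\Div Y_2={}&(\phi'+t\tilde\phi)|\pi v|^2-\tilde\phi z\langle\pi e,\pi v\rangle-\phi'|\pi e\wedge\pi v|^2 .
\end{align*}
By \eqref{eq:G}, the first line equals $\beta+G''z^2$. Subtracting both divergences, we find that $D^2H_K(e)(v,v)$ is the integral of
\[
\alpha'z^2|\pi e|^2+(2\alpha+\beta'+\tilde\phi)z\langle\pi e,\pi v\rangle+(\beta-\phi'-t\tilde\phi)|\pi v|^2+\phi'|\pi e\wedge\pi v|^2 .
\]
Outside the cap, the first three coefficients vanish by \eqref{eq:deriv}. On the cap, \eqref{eq:deriv}, \eqref{eq:ode} and \eqref{eq:cross} give
\begin{align*}
\alpha'&=ts^{-d-2}(q\rho^2\gamma+d\,\Gamma)=ts^{-d-2}a^2,\\
2\alpha+\beta'+\tilde\phi&=s^{-d}\bigl(d\,\Gamma-(d-2)\lambda+\rho\dot\lambda\bigr)=-2s^{-d}ab,\\
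\beta-\phi'-t\tilde\phi&=t^{-1}s^{2-d}(q\gamma+\rho\dot\lambda)=t^{-1}s^{2-d}b^2 .
\end{align*}
So the first three terms add up to $t^{-1}s^{-d-2}|\pi(tazE_0-s^2bv)|^2\ge0$ with $E_0=e$. The last term is non-negative by the choice of $M$.

\medskip
\noindent\emph{Step 3: The associated endomorphism.} For a polytope $K\subset\RR^d$, the $i$-faces of $K+rI$ whose volume has order $r^{i-1}$ are the sums of $rI$ and an edge of $K$. Let $\Box=\Delta_{\Sph^{d-1}}+d-1$. In our normalization, the first area measure of $K$ in $\RR^d$ is $\Box h_K$. Hence the associated endomorphism is generated by the distribution $\Box G$.

Away from the poles, $\Box G=s^2G''+(d-1)\beta$. By \eqref{eq:G}, this is the density of $|\Sph^{d-2}|\mu_{\gamma}$. By Green's formula, the poles $\pm e$ carry the masses $|\Sph^{d-2}|\lim_{t\to\pm1}s^{d-1}\beta$. Dividing $H_K$ by $|\Sph^{d-2}|$ completes the proof.
\end{proof}

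\begin{proof}[Proof of Theorem~\ref{B}]
Let $\mathcal G$ be a generating set of $\MVal_i$. By Hadwiger's theorem and its vector-valued analogue \cite{HaS}, for $\Phi\in\mathcal G$ the mean width of $\Phi K$ is a fixed multiple of the intrinsic volume $V_i(K)$, and $\st(\Phi K)=0$. So all the sets \eqref{eq:eval} are bounded, and the closure $\mathcal X$ of $\{\Phi^\flat:\Phi\in\mathcal G\}$ is compact.

We claim that, for every polynomial $\gamma$ that is positive on $[0,R]$, some member of $\mathcal X$ is generated by a positive multiple of $\mu_\gamma$ plus masses at the poles. For $i=1$ this is Theorem~\ref{A}. For $i\ge2$, let $r_j$ be the radius of $\Phi_jB^n$ in Proposition~\ref{prop:lift}. Then $\Phi_j^\flat/r_j$ lies in the closed convex hull of $\mathcal X$. As this hull is compact and $\Phi_j^\flat$ has a non-zero limit, $1/r_j$ is bounded. Since $r_j$ is bounded too, a subsequence of $1/r_j$ has a positive limit. The claim now follows from Theorem~\ref{thm:rigid}.

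Given $r$, choose linearly independent smooth zonal functions $\eta_1,\dots,\eta_r$ on $\Sph^{d-1}$ that are supported in $\{0<\theta<\arctan R\}$ and orthogonal to all linear functions. They are differences of support functions. So
\[
\Lambda(\Phi_\mu)=\Bigl(\int\eta_1\,d\mu,\dots,\int\eta_r\,d\mu\Bigr)
\]
is well defined, and $\Lambda(\mathcal X)$ is a linear image of the closure of a set of the form \eqref{eq:eval}. The vectors $\Lambda(\Phi_{\mu_\gamma})$ fill a cone with non-empty interior in $\RR^r$. By the claim, $\Lambda(\mathcal X)$ meets every open ray of this cone, so its Hausdorff dimension is at least $r-1$. As $r$ is arbitrary, $\mathcal G$ is not finite-dimensional.
\end{proof}

\section{Proof of Theorem~\ref{C}}

For an arbitrary $K\in\K^n$, define $U$ and $W$ from $f=h_K(e+\cdot)$ as in Section~\ref{sec:back}, and put $Y=W'+U/\rho$. The functions $U$ and $W'$ are locally bounded on $(0,R)$, uniformly for bounded $K$. As distributions they depend linearly and continuously on $h_K$, and so does
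\begin{equation}\label{eq:pUW}
p_f=q\rho^2W'+\frac{q^2}{n-2}U'+\frac q\rho U+n\rho W .
\end{equation}
For smooth $f$ we have $Y=[D^2f(\bar v,\bar v)]$, so always $Y\ge0$. We show that a test class has to contain a body from which the function $k$ can be recovered.

\begin{lemma}\label{lem:test}
Let $\mathcal T$ be a compact, rotation invariant test class without singletons. For every polynomial $\gamma$ that is positive on $[0,R]$, there is a $K\in\mathcal T$ such that, almost everywhere on $[R/2,R]$, we have $W'=kY$ and $Y$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Since $0<p_{f_*}=O(\rho^2)$, the function $p_{f_*}$ is not a multiple of $\rho$ on $(0,R/2)$. So there is $\zeta\in C_c^\infty(0,R/2)$ with $\int\zeta\rho=0$ and $\int\zeta p_{f_*}=1$. Let $\sigma$ be the uniform probability measure on $\Sph^{n-1}$, and consider
\[
\mu_{j,\varepsilon}=\mu_{\gamma_j}-\varepsilon\mu_\zeta+\varepsilon c\,\sigma .
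\]
Cutting off $T_*$ near $0$ gives an admissible pair $(f_*,T)$ with defect less than $\varepsilon/2$. Take $f_j$ from Lemma~\ref{lem:lam}, and the corresponding bodies from \eqref{eq:Kf}. For large $j$, these bodies lie in a ball of a radius $r_0$ that does not depend on $\varepsilon$, and $\int\zeta p_{f_j}\to1$. With $c=1/(2r_0)$, they show that $\mu_{j,\varepsilon}$ does not generate a Minkowski endomorphism for large $j$.

Hence $h_K*\mu_{j,\varepsilon}$ is non-convex for some $K\in\mathcal T$, and then also for all bodies near $K$. Let $\varepsilon\to0$ and $j\to\infty$ suitably, and use the rotation invariance and compactness of $\mathcal T$. We obtain bodies $K_j\to K\in\mathcal T$ with smooth support functions such that $F_j=h(K_j,e+\cdot)$ satisfies
\[
0\le\int p_{F_j}\gamma_j<\varepsilon_j\Bigl(\int\zeta p_{F_j}-c\int h_{K_j}\,d\sigma\Bigr),\qquad\varepsilon_j\to0 .
\]
The bracket converges. Thus $\int p_{F_j}\gamma_j\to0$, and $f=h_K(e+\cdot)$ satisfies $\int\zeta p_f\ge c\int h_K\,d\sigma>0$.

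Let $Z_j=a_jw_vw+b_jv$. By \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\[
\bigl(b_jU_j/\rho-a_jW_j'\bigr)^2=[D^2F_j(Z_j,\bar v)]^2\le[D^2F_j(Z_j,Z_j)]\,Y_j .
\]
By \eqref{eq:square}, the right side tends to zero in $L^1_{\mathrm{loc}}(0,R)$. Moreover, $a_j\to a$ and $b_j\to b$ boundedly and in measure. So $K$ satisfies $kU/\rho=lW'$, that is,
\[
W'=kY,\qquad U=l\rho Y\ge0 .
\]
The expression \eqref{eq:ZZ}, formed with $f$, is a non-negative distribution. This gives $U'\ge-(n-2)kU/\rho$, so $\rho^{n-2}U$ is non-decreasing. If $U$ vanished on $(0,R/2)$, then $W$ would be constant there, and \eqref{eq:pUW} would give $\int\zeta p_f=0$. Hence $U$, and with it $Y$, has a positive lower bound on $[R/2,R]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Passing to $\SO(n)\mathcal T$ raises the Hausdorff dimension by at most $\dim\SO(n)$. So we may assume that $\mathcal T$ is rotation invariant.

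Consider $\gamma=1+x$, where $x$ is a small element of an $(r+2)$-dimensional space of polynomials. On $[R/2,R]$, the corresponding function $k_x$ depends smoothly on $x$. Let $J_0=[2R/3,3R/4]$. For fixed $k$, the relations
\[
E=l^2A,\qquad\rho\lambda'=k^2A-q\gamma,\qquad\Gamma'=-\rho\gamma
\]
are linear in $(\gamma,\Gamma,\lambda)$. The first determines $\gamma$ from $\Gamma$ and $\lambda$, since $ql^2-\rho^2=H/A>0$. So they have a two-dimensional solution space on $J_0$. It follows that the derivative of $x\mapsto k_x|_{J_0}$ at $0$ has a kernel of dimension at most two. We restrict $x$ to a small ball $\mathcal B$ in an $r$-dimensional subspace transversal to this kernel. Then
\[
\|k_x-k_{x'}\|_{L^2(J_0)}\ge c|x-x'|,\qquad x,x'\in\mathcal B,
\]
for some $c>0$.

For $x\in\mathcal B$, let $K_x$ be a body given by Lemma~\ref{lem:test}. For some $\delta>0$, the set $\mathcal B'$ of all $x$ with $Y_x\ge\delta$ on $[R/2,R]$ has positive outer measure. We have
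\[
(k_x-k_{x'})Y_x=(W_x-W_{x'})'-k_{x'}(Y_x-Y_{x'}).
\]
Multiply by $\chi\,(k_x-k_{x'})$, where $0\le\chi\in C_c^\infty(R/2,R)$ equals $1$ on $J_0$, and integrate. On the right, integration by parts moves all derivatives off the support functions. For $x,x'\in\mathcal B'$ we obtain
\[
\delta c^2|x-x'|^2\le M|x-x'|\,\|h_{K_x}-h_{K_{x'}}\|_{C(\Sph^{n-1})}
\]
with a constant $M$. Thus $K_x\mapsto x$ is a Lipschitz map from a subset of $\mathcal T$ onto $\mathcal B'$. So $\mathcal T$ has Hausdorff dimension at least $r$, for every $r$.

For the last statement, note that the bodies $K$ for which $h_K*\mu$ is convex form a class that is closed under sums, limits, translations and dilations. Zonoids are limits of sums of segments, and two-dimensional bodies are limits of sums of triangles and segments. Bodies of revolution are limits of sums of possibly degenerate double cones, because a polygon with an axis of symmetry is a sum of possibly degenerate kites with the same axis. So if the listed bodies formed a test class, then so would the double cones and the polytopes with at most $\max\{N,3\}$ vertices that contain $0$ and have diameter one. These form a compact set of finite Hausdorff dimension.
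\end{proof}

\section{Proof of Theorem~\ref{D} and Corollary~\ref{E}}

We use two facts from \cite[Sec.~3]{HK}. First, a continuous, additive, radially equivariant map of $\ConvO(\RR^n)$ into itself sends finite functions to finite functions. Second, a continuous additive functional on finite convex functions is given, on the smooth ones, by a distribution with compact support; this goes back to \cite{Kn}. The new point is that convexity of $\Psi(f)$ along rays already forces positivity. The treatment of the origin follows the $\mathrm{GL}(n)$-equivariant case in \cite{HK}.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $(c,\mu)$ be given. The integrand in \eqref{eq:D} is bounded below by a multiple of $-|y|$, because $f$ has a subgradient at $0$. Let $\Psi_r$ be defined by the restriction of $\mu$ to $\{|y|>r\}$. By Theorem~\ref{thm:HK} and the continuity of $f\mapsto f(0)$, it is a continuous map of $\ConvO(\RR^n)$ into itself.

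If $f_j\to f$, then $f$ and all $f_j$ with large $j$ are uniformly Lipschitz on a fixed ball about $0$. So, on each bounded set and for small $r$, the values of $\Psi$ and $\Psi_r$ at these functions differ by $O(\int_{|y|\le r}|y|\,d\mu)$, uniformly in $j$. Letting $r\to0$ shows that $\Psi(f)\in\ConvO(\RR^n)$ and that $\Psi(f_j)$ epi-converges to $\Psi(f)$. Additivity and equivariance are clear.

\medskip

Conversely, let $\Psi$ have the stated properties. Put $u(f)=\Psi(f)[e]$ for finite convex $f$, and denote the associated zonal distribution by $u$ as well. For $0\le\varphi\in C_c^\infty(\RR^n\setminus\{0\})$ define
\[
g(y)=\int_0^1\frac{1-t}{t^2}\,\varphi(ty)\,dt .
\]
This smooth function vanishes near $0$ and satisfies $D^2g(y)(y,y)=\varphi(y)$. For large $|y|$ it is a sum of functions homogeneous of degrees $1$ and $0$, so $D^2g\to0$ at infinity. Hence, for $\varepsilon>0$, the Hessian of $g+\varepsilon|y|^2$ is positive definite outside a compact annulus, and it is positive in the radial direction everywhere. The radial direction spans the kernel of the Hessian of $|y|$. By Finsler's lemma,
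\[
f=g+\varepsilon|y|^2+M|y|
\]
is convex for large $M$. Therefore
\[
t\mapsto\Psi(f)[te]=u(g(t\,\cdot))+\varepsilon t^2u(|y|^2)+Mt\,u(|y|)
\]
is convex for $t>0$. Its second derivative at $t=1$ is $u(\varphi)+2\varepsilon u(|y|^2)$, which does not involve $M$. Letting $\varepsilon\to0$ gives $u(\varphi)\ge0$. So on $\RR^n\setminus\{0\}$ the distribution $u$ is a non-negative zonal measure $\mu$ with bounded support.

By mollification, $u(f)=\int f\,d\mu$ for finite convex $f$ that vanish near $0$. If $f\ge f(0)=0$, we apply this to $\max\{f-\delta,0\}$ and let $\delta\to0$. Continuity and monotone convergence give $u(f)=\int f\,d\mu$ again; in particular, $\int|y|\,d\mu<\infty$. For any finite convex $f$, the function $f-f(0)+M|y|$ is of this type when $M$ is large. Hence
\[
u(f)=u(1)f(0)+\int\bigl(f-f(0)\bigr)\,d\mu .
\]
Equivariance yields \eqref{eq:D} for finite $f$ and $x\ne0$, and continuity of $\Psi(f)$ gives it at $x=0$. Finite functions are dense and both sides are continuous in $f$, so \eqref{eq:D} holds on $\ConvO(\RR^n)$. Finally, $u$ determines $c=u(1)$ and $\mu$.
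\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
Since $h_K(0)=0$, formula \eqref{eq:D} shows that $\Psi(h_K)$ is monotone in $K$. Conversely, a monotone Minkowski endomorphism is generated by a centered non-negative measure on the sphere. Inserting this measure into Theorem~\ref{thm:HK} gives the required map, as observed in \cite{HS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHO} L.~Brauner, G.~C.~Hofst\"atter and O.~Ortega-Moreno, \emph{Lefschetz operators on convex valuations}, arXiv:2402.14731.

\bibitem{BO} L.~Brauner and O.~Ortega-Moreno, \emph{Fixed points of mean section operators}, arXiv:2302.11973.

\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, New York, 1955.

\bibitem{Do} F.~Dorrek, \emph{Minkowski endomorphisms}, Geom. Funct. Anal. \textbf{27} (2017), 466--488.

\bibitem{Fi} W.~J.~Firey, \emph{Local behaviour of area functions of convex bodies}, Pacific J. Math. \textbf{35} (1970), 345--357.

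\bibitem{HaS} H.~Hadwiger and R.~Schneider, \emph{Vektorielle Integralgeometrie}, Elem. Math. \textbf{26} (1971), 49--57.

\bibitem{HK} G.~C.~Hofst\"atter and J.~Knoerr, \emph{Equivariant endomorphisms of convex functions}, arXiv:2207.09758.

\bibitem{HS} G.~C.~Hofst\"atter and F.~E.~Schuster, \emph{Blaschke--Santal\'o inequalities for Minkowski and Asplund endomorphisms}, arXiv:2101.07031.

\bibitem{Ki} M.~Kiderlen, \emph{Blaschke- and Minkowski-endomorphisms of convex bodies}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5539--5564.

\bibitem{Kn} J.~Knoerr, \emph{The support of dually epi-translation invariant valuations on convex functions}, J. Funct. Anal. \textbf{281} (2021), 109059.

\bibitem{Kn2} J.~Knoerr, \emph{Zonal valuations on convex bodies}, arXiv:2409.01897.

\bibitem{S1} R.~Schneider, \emph{Equivariant endomorphisms of the space of convex bodies}, Trans. Amer. Math. Soc. \textbf{194} (1974), 53--78.

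\bibitem{S2} R.~Schneider, \emph{Bewegungs\"aquivariante, additive und stetige Transformationen konvexer Bereiche}, Arch. Math. \textbf{25} (1974), 303--312.

\bibitem{S3} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Sch} F.~E.~Schuster, \emph{Convolutions and multiplier transformations of convex bodies}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5567--5591.

\bibitem{SW} F.~E.~Schuster and T.~Wannerer, \emph{Minkowski valuations and generalized valuations}, J. Eur. Math. Soc. \textbf{20} (2018), 1851--1884.

\end{thebibliography}

\end{document}
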